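\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PAb}{\mathbf{PAb}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}

\begin{document}
\title[Injective abelian Polish groups]{The category of abelian Polish groups has enough injectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the category $\PAb$ of abelian Polish groups has enough injective objects. In fact there is an abelian Polish group $\UU$, unique up to isomorphism, that contains every abelian Polish group as a closed subgroup, and such that every continuous homomorphism from a closed subgroup of an abelian Polish group to $\UU$ has a continuous extension to the whole group. We deduce that Polish modules over a locally compact Polish ring or group, and in particular separable $F$-spaces, have enough injectives. Consequently, Moore's measurable cohomology is computed by injective resolutions, and $\Ext^n_R(C,A)$ is a group with a Polish cover for every $n$, every locally compact Polish module $C$, and every Polish module $A$. The functor $\Hom(-,\UU)$ yields a duality theorem for all abelian Polish groups. It identifies the bounded derived category of $\PAb$ with the opposite of the bounded derived category of finitely presented modules over a coherent ring.
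\end{abstract}

\maketitle

\section{Introduction}

Homological algebra for topological groups has always had to cope with a shortage of resolutions. Moskowitz \cite{Moskowitz} showed that the injective locally compact abelian groups are the sums of a vector group and a torus, so that not even the discrete group $\mathbb{Q}$ is a closed subgroup of one. Much of the later theory can be read as a sequence of ways around this obstacle. One can restrict the class of exact sequences, as in the work of Hochschild--Mostow \cite{HM} and, recently, Hern\'andez-Paricio \cite{HP}. One can characterize cohomology by effaceability or by Yoneda extensions, as did Moore \cite{Moore} and Wigner \cite{Wigner}. One can use resolutions that are only acyclic, as did Hoffmann--Spitzweck \cite{HS}. Finally, one can pass to a larger abelian category, such as condensed abelian groups \cite{Scholze} or the \emph{left heart} of Schneiders \cite{Schneiders}.

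For the category $\PAb$ of abelian Polish groups, Lupini \cite{LupiniHeart} identified the left heart with the category of \emph{groups with a Polish cover} of Bergfalk--Lupini--Panagiotopoulos \cite{BLP}. He then showed in \cite{LupiniLC} that the left heart of locally compact abelian Polish groups, and those of several of its subcategories, contain no injective object other than $0$. Casarosa--Codenotti--Lupini \cite{CCL} proved that non-Archimedean abelian Polish groups have enough injectives, while the larger category of pro-Lie abelian Polish groups does not. Functional analysis points in the same negative direction. An $F$-space with the Hahn--Banach extension property must be locally convex \cite{KaltonHB}. There is no nonzero injective $p$-Banach space for $p<1$, and the separably injective ones constructed in \cite{CGK} are not separable. By the theorems of Sobczyk \cite{Sobczyk} and Zippin \cite{Zippin}, $c_0$ is the only infinite-dimensional injective object among separable Banach spaces, so these do not have enough injectives. To our knowledge, no nonzero injective object of $\PAb$ was known.

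In this paper we show that the obstacle disappears when one considers \emph{all} abelian Polish groups: the category $\PAb$ has enough injectives. More precisely, there is an abelian Polish group $\UU$ that contains every abelian Polish group as a closed subgroup and has the following Hahn--Banach property. Whenever $X$ is a closed subgroup of an abelian Polish group $Y$, every continuous homomorphism $X\to\UU$ extends to a continuous homomorphism $Y\to\UU$ (Theorem \ref{Theorem:main}). These two properties characterize $\UU$. Universal abelian Polish groups were first constructed by Shkarin \cite{Shkarin}, and Niemiec \cite{Niemiec} studied the extension of homomorphisms into them from finite and compact subgroups. It turns out that $\UU$ is isomorphic to Niemiec's group $\mathbb{G}_1(0)$. What is new is the extension from arbitrary closed subgroups.

It follows that right derived functors on $\PAb$ exist and are computed in the classical way, with no restriction on the groups or on the exact sequences. The same holds for Polish modules over a locally compact Polish ring or group. This presents Moore's cohomology as the derived functor of invariants. It also shows that $\Ext^n_R(C,A)$ is a group with a Polish cover whenever $C$ is locally compact, which was proved in \cite[Theorem 5.4]{LupiniLC} for $n=1$, $R$ countable, and $A$ pro-Lie. Moreover, $\UU$ does for abelian Polish groups what the circle does for locally compact ones. The functor $\Hom(-,\UU)$ is exact, and every abelian Polish group is recovered from its dual module over the ring $\mathrm{End}(\UU)$ (Theorem \ref{Theorem:duality}).

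The proof has two parts. The first is an approximation argument of the kind familiar from the Urysohn and Gurari\u{\i} spaces \cite{Katetov,KS}. It shows that a group $U$ in which all consistent finite systems of inequalities can be almost solved is a retract of any larger group whose norm is determined, on each coset of $U$, by a compact set. Most norms do not have this property. The second part, which is the main point, shows that every norm can be replaced by one that does, at the price of a H\"older distortion. We expand the elements of the quotient group into series, as in the proof of the open mapping theorem, and penalize each term that is not the first acceptable one in a fixed list. The use of such a first-fit rule to obtain uniform finiteness goes back to Aharoni's embedding of separable metric spaces into $c_0$ \cite{Aharoni}. The resulting error is of order $t\log(1/t)$, and it is absorbed by the strict concavity of $t^\alpha$ for $\alpha<1$. This last step is not available for Banach spaces, whose norms are homogeneous.

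All groups below are abelian, except for the acting groups denoted by $\Gamma$, and $\Hom$ denotes continuous homomorphisms unless a discrete module is involved. There are five further sections. Section \ref{Section:prelim} fixes the terminology. In Section \ref{Section:pure} we introduce absolutely pure normed groups and prove the retraction criterion, and in Section \ref{Section:renorming} we prove the renorming theorem. Section \ref{Section:injective} contains the main results on injective groups and modules. In Section \ref{Section:derived} we apply them to derived functors and duality.

\section{Polish groups and normed groups}\label{Section:prelim}

In this section we collect the standard facts that will be used. We refer to \cite{Buhler,Schneiders} for exact and quasi-abelian categories.

\subsection{Injective objects}

The category $\PAb$ is quasi-abelian \cite{LupiniHeart}. Its admissible monics are the topological embeddings, whose images are automatically closed. Its admissible epics are the continuous surjections, which are automatically open. Thus $J$ is \emph{injective} in $\PAb$ if every continuous homomorphism to $J$ from a closed subgroup of a Polish group $Y$ extends continuously to $Y$. The category has \emph{enough injectives} if each object is isomorphic to a closed subgroup of an injective one. Countable products and direct summands of injectives are injective, and an injective closed subgroup is a topological direct summand.

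The same terminology applies to Polish modules over a Polish ring or group. The action is always assumed to be jointly continuous, and a sequence of modules is short exact when the underlying sequence in $\PAb$ is.

A \emph{group with a Polish cover} is a quotient $G/N$, where $G$ is a Polish group and $N$ is the image of a continuous homomorphism from a Polish group. A homomorphism between two of them is \emph{Borel-definable} if it lifts to a Borel function between the covers. These form the left heart $\mathrm{LH}(\PAb)$ of $\PAb$ \cite{LupiniHeart}, which has the same bounded derived category as $\PAb$ \cite[Section 1.2]{Schneiders}.

\subsection{Norms}

A \emph{seminorm} on a group $G$ is a function $N:G\to[0,\infty)$ such that $N(0)=0$, $N(-x)=N(x)$, and $N(x+y)\le N(x)+N(y)$. It is a \emph{norm} if it vanishes only at $0$. By a \emph{normed group} we mean a group with a norm $|\cdot|$ that is \emph{bounded by $1$}. Auxiliary seminorms need not be bounded. A subgroup carries the restricted norm, and the quotient by a closed subgroup $A$ carries the norm $|y+A|=\inf_{a\in A}|y+a|$.

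A \emph{Polish normed group} is a separable complete normed group. Every abelian Polish group has a compatible norm, and every compatible norm on it is complete \cite{Klee}. A \emph{retraction} onto a subgroup $A$ is a homomorphism onto $A$ that is the identity on $A$.

\begin{lemma}\label{Lemma:Lipschitz}
Let $X$ be a closed subgroup of a Polish group $Y$, and let $f$ be a continuous homomorphism from $X$ to a normed group. Then $Y$ has a compatible norm, bounded by $1$, such that $|f(x)|\le|x|$ for all $x\in X$.
\end{lemma}

\begin{proof}
Start with any compatible norm $\|\cdot\|$, and set
\[
w(\varepsilon):=\sup\{|f(x)|:x\in X,\ \|x\|\le\varepsilon\},\qquad
\theta(t):=\inf_{\varepsilon>0}\,\bigl(w(\varepsilon)+t/\varepsilon\bigr).
\]
The function $\theta$ is concave and nondecreasing, and $\theta(t)\to0=\theta(0)$ as $t\to0$. Since $|f(x)|\le1$, we have $|f(x)|\le\theta(\|x\|)$. Hence $|y|:=\min\{1,\|y\|+\theta(\|y\|)\}$ is as required.
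\end{proof}

\section{Absolutely pure normed groups}\label{Section:pure}

In this section we consider normed groups in which finite systems of inequalities have approximate solutions, and we show that certain infinite systems then have exact solutions.

\subsection{Finite systems}

Let $\ZZ^{(\omega)}$ be the free abelian group with basis $(e_i)_{i\in\omega}$, and put $\|v\|_1:=\sum_i|v_i|$. We identify $\ZZ^m$ with the span of $e_0,\dots,e_{m-1}$. If $U$ is a group and $x\in U^\omega$, we write
\[
r_x:U\oplus\ZZ^{(\omega)}\to U,\qquad (u,v)\mapsto u+\sum_i v_ix_i .
\]
The following is a metric version of a familiar notion from module theory.

\begin{definition}
A Polish normed group $U$ is \emph{absolutely pure} if, for every seminorm $N$ on $U\oplus\ZZ^{(\omega)}$ extending the norm of $U$, every finite set $F\subseteq U\oplus\ZZ^{(\omega)}$, and every $\eta>0$, there is $x\in U^\omega$ such that
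\[
|r_x(z)|\le N(z)+\eta\qquad\text{for all }z\in F.
\]
\end{definition}

\begin{lemma}\label{Lemma:existence}
Every Polish normed group $G$ is a closed subgroup of an absolutely pure Polish normed group.
\end{lemma}

\begin{proof}
A \emph{system} over a normed group $H$ is a finite list of inequalities $|g_j+\sum_{i<m}v_{j,i}x_i|<\rho_j$ in unknowns $x_0,\dots,x_{m-1}$, with $g_j\in H$, $v_j\in\ZZ^m$, and $\rho_j\in\mathbb{Q}$. Over a countable group there are countably many systems.

We build an increasing chain $(G_n)$ of countable normed groups, starting from a dense subgroup $G_0$ of $G$. At stage $n$ we consider one system over $G_n$. If it has a solution in some normed group containing $G_n$, we let $G_{n+1}$ be the subgroup generated by $G_n$ and that solution. Otherwise we set $G_{n+1}:=G_n$. By the usual bookkeeping, every system over $G_\infty:=\bigcup_nG_n$ is considered at some stage. Let $U$ be the completion of $G_\infty$.

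Let $N$, $F=\{(u_j,v_j)\}$, and $\eta$ be given. Choose $g_j\in G_\infty$ and $\rho_j\in\mathbb{Q}$ with
\[
|g_j-u_j|<\eta/3,\qquad N(u_j,v_j)+\eta/3<\rho_j<N(u_j,v_j)+2\eta/3 .
\]
The quotient of $U\oplus\ZZ^{(\omega)}$ by $\{N=0\}$, with the norm $\min\{1,N\}$, is a normed group containing $U$. In it the $e_i$ solve the system $(g_j,v_j,\rho_j)$. Therefore this system has a solution in $G_\infty$. Padded with zeros, it gives the required $x$.
\end{proof}

The next lemma is only needed to identify $\UU$ with a known group. Niemiec \cite{Niemiec} constructed a Polish normed group $\mathbb{G}_1(0)$ that contains an isomorphic copy of every abelian Polish group and has the following properties:

\begin{enumerate}
\item[(a)] its torsion elements are dense;
\item[(b)] if $H$ is a finite normed group, $K\subseteq H$ is a subgroup, $\varphi:K\to\mathbb{G}_1(0)$ is an isometric homomorphism, and $\varepsilon>0$, then there is a homomorphism $\psi:H\to\mathbb{G}_1(0)$ with $|\psi(k)-\varphi(k)|\le\varepsilon$ for $k\in K$ and $|\psi(h)|\le|h|+\varepsilon$ for $h\in H$.
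\end{enumerate}

\begin{lemma}\label{Lemma:Niemiec}
The group $\mathbb{G}_1(0)$ is absolutely pure.
\end{lemma}

\begin{proof}
Let $N$, $F$, $\eta$ be given. By (a), after a small perturbation we may assume that $F\subseteq K\oplus\ZZ^m$ for a finite subgroup $K$. Fix $\varepsilon>0$ and an integer $M>1/\varepsilon$. On $H:=K\oplus(\ZZ/M\ZZ)^m$ consider the norm
\[
|(k,\bar v)|:=\min\Bigl\{1,\ \inf_{w\in\bar v}\bigl(N(k,w)+\varepsilon\|w\|_1\bigr)\Bigr\}.
\]
It extends the norm of $K$, because $\varepsilon\|w\|_1>1$ for nonzero $w\in M\ZZ^m$. Apply (b) to the inclusion of $K$, and put $x_i:=\psi(0,\bar e_i)$ for $i<m$ and $x_i:=0$ otherwise. For $(k,v)\in F$ we get $|r_x(k,v)|\le N(k,v)+\varepsilon\|v\|_1+2\varepsilon$. It remains to take $\varepsilon$ small.
\end{proof}

\subsection{Compactly supported seminorms}

\begin{definition}
Let $A$ be a closed subgroup of a Polish normed group $Y$. A function $\tau:Y\to[0,\infty)$ is \emph{compactly supported over $A$} if every coset of $A$ contains a compact set $K$ such that, for each $z$ in the coset, there is $s\in K$ with
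\[
\tau(s)+|z-s|\le\tau(z).
\]
\end{definition}

When $\tau$ is $1$-Lipschitz on each coset, this says that its restriction to the coset is the Kat\v{e}tov extension \cite{Katetov} of its restriction to $K$.

\begin{proposition}\label{Proposition:retraction}
Let $U$ be an absolutely pure closed subgroup of a Polish normed group $Y$. Let $N$ be a continuous seminorm on $Y$ that extends the norm of $U$ and is compactly supported over $U$. Then there is a retraction $r:Y\to U$ with $|r(z)|\le N(z)$ for all $z\in Y$.
\end{proposition}

\begin{proof}
Fix a dense sequence $(y_i)$ in $Y$. Let $E:=U\oplus\ZZ^{(\omega)}$ and
\[
p:E\to Y,\qquad (u,v)\mapsto u+\sum_iv_iy_i .
\]
We also write $N$ for $N\circ p$. For $k\ge1$ let $V_k$ be the finite set $\{v\in\ZZ^k:\|v\|_1\le2^k\}$. Say that $x\in U^\omega$ is \emph{$k$-good} if
\[
|r_x(z)|\le N(z)+2^{-k}\qquad\text{for all }z\in U\times V_k .
\]

Each $U\times\{v\}$ is mapped bijectively by $p$ onto a coset of $U$. Taking $2^{-k-2}$-nets in the compact sets attached to these cosets, we find a finite set $F_k\subseteq U\times V_k$ such that for each $z\in U\times V_k$ there is $s\in F_k$ with $z-s\in U$ and
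\[
N(s)+|z-s|\le N(z)+2^{-k-1}.
\]
Since $r_x(z)=r_x(s)+(z-s)$, it follows that $x$ is $k$-good as soon as
\begin{equation}\label{Equation:good}
|r_x(s)|\le N(s)+2^{-k-1}\qquad\text{for all }s\in F_k .
\end{equation}
In particular, a $1$-good sequence exists by absolute purity.

Suppose that $x$ is $k$-good. We claim that there is a $(k+1)$-good $x'$ with $|x_i'-x_i|\le2^{-k+1}$ for $i<k$. Put $w_i:=(-x_i,e_i)\in E$, so that $r_x(w_i)=0$, and define
\[
N'(z):=\inf_{v\in\ZZ^k}\Bigl(N\Bigl(z-\sum_{i<k}v_iw_i\Bigr)+2^{-k}\|v\|_1\Bigr).
\]
This is a seminorm on $E$ with $N'\le N$ and $N'(w_i)\le2^{-k}$ for $i<k$.

We check that $N'(u)=|u|$ for $u\in U$. The term with $v=0$ equals $|u|$. If $v\notin V_k$, the term exceeds $1\ge|u|$. If $0\ne v\in V_k$, then $z:=u-\sum_iv_iw_i$ lies in $U\times V_k$ and $r_x(z)=u$. Hence $N(z)\ge|u|-2^{-k}$, and the term is again at least $|u|$.

Now apply absolute purity to $N'$, the set $F_{k+1}\cup\{w_i:i<k\}$, and $\eta=2^{-k-2}$. The resulting $x'$ is $(k+1)$-good by \eqref{Equation:good}, and $|x_i'-x_i|=|r_{x'}(w_i)|\le2^{-k+1}$ for $i<k$. This proves the claim.

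We thus obtain $k$-good sequences that converge coordinatewise, as $k\to\infty$, to some $x\in U^\omega$. Then $|r_x(z)|\le N(z)$ for every $z\in E$. In particular $r_x$ vanishes on the kernel of $p$, and induces a retraction $p(E)\to U$ dominated by $N$. Since $N$ is continuous, $p(E)$ is dense, and $U$ is complete, it extends to the required $r$.
\end{proof}

\section{Renorming extensions}\label{Section:renorming}

In this section we show that compactly supported seminorms always exist. Throughout, $Y$ is a Polish normed group, $A$ is an arbitrary closed subgroup, and $\pi:Y\to Q:=Y/A$ is the quotient map.

\subsection{Expansions}

Fix a dense sequence $(q_n)_{n\in\omega}$ in $Q$ with $q_0=0$, and choose $d_n\in Y$ with $\pi(d_n)=q_n$ and $|d_n|\le2|q_n|$. Put $\varepsilon_k:=2^{-k}$.

For $c\in Q$ and $\nn=(n_k)\in\omega^\omega$, define the \emph{remainders} by $c_0:=c$ and $c_{k+1}:=c_k-q_{n_k}$. The $k$-th \emph{defect} is
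\[
\delta_k(c,\nn):=\max\Bigl(\bigl\{0,\ |c_k-q_{n_k}|-\varepsilon_k\bigr\}\cup\bigl\{\varepsilon_k-|c_k-q_m|:m<n_k\bigr\}\Bigr).
\]
It measures how far $n_k$ is from being the least index $n$ with $|c_k-q_n|\le\varepsilon_k$. It depends only on $c$ and $n_0,\dots,n_k$. Changing $c$ translates all the remainders by the same element, so
\begin{equation}\label{Equation:defect}
|\delta_k(c,\nn)-\delta_k(c',\nn)|\le|c-c'| .
\end{equation}
Given $c$ and $n_0,\dots,n_{k-1}$, the \emph{greedy continuation} is obtained by letting $n_j$, for each $j\ge k$ in turn, be the least $n$ with $|c_j-q_n|\le\varepsilon_j$. Its defects vanish for $j\ge k$.

\begin{definition}
An \emph{expansion} of $c$ is a sequence $\nn\in\omega^\omega$ with $\delta_k(c,\nn)\le\varepsilon_k/2$ for all $k$. We let $T(c)$ be the set of expansions of $c$. For $\nn\in T(c)$ we put
\[
y(\nn):=\sum_kd_{n_k},\qquad P(c,\nn):=\sum_k\delta_k(c,\nn).
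\]
\end{definition}

\begin{lemma}\label{Lemma:expansions}
Let $c,c'\in Q$.
\begin{enumerate}
\item For $\nn\in T(c)$, the series $y(\nn)$ converges and $\pi(y(\nn))=c$.
\item If $\nn\in T(c)$ and $\nn'\in T(c')$ satisfy $n_j=n_j'$ for $j<k$, then $|y(\nn)-y(\nn')|\le36\,\varepsilon_k$.
\item $T(c)$ is nonempty and compact, and $y$ and $P(c,\cdot)$ are continuous on it.
\item $T(0)$ consists of the zero sequence, for which $y=0$ and $P=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2). If $\nn\in T(c)$, then $|c_0|\le1$ and $|c_{k+1}|\le\frac32\varepsilon_k$. So $|c_k|\le3\varepsilon_k$ for all $k$, and
\[
|d_{n_k}|\le2\,|c_k-c_{k+1}|\le9\,\varepsilon_k .
\]
Thus the series converges, and its tail from the index $k$ on has norm at most $18\,\varepsilon_k$. Since $c_k\to0$, its sum lifts $c$.

(3) The greedy continuation of the empty sequence is an expansion. Given $n_0,\dots,n_{k-1}$, choose $m$ with $|c_k-q_m|<\varepsilon_k/2$. Every choice of $n_k>m$ has defect greater than $\varepsilon_k/2$. So $T(c)$ is the set of branches of a finitely branching tree. Both series converge uniformly on $T(c)$, and their terms are locally constant.

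(4) If $c_k=0$ and $n_k>0$, then $\delta_k\ge\varepsilon_k-|c_k-q_0|=\varepsilon_k$. By induction, an expansion of $0$ has $n_k=0$ for all $k$. The remaining assertions are clear.
\end{proof}

\subsection{The distance from the expansions}

Define $\sigma:Y\to[0,\infty)$ by
\[
\sigma(z):=\min_{\nn\in T(\pi z)}\bigl(144\,P(\pi z,\nn)+|z-y(\nn)|\bigr).
\]
The minimum is attained by Lemma \ref{Lemma:expansions}(3). This function serves as a substitute for the distance from the image of a uniformly continuous section of $\pi$, which need not exist.

\begin{lemma}\label{Lemma:sigma}
The function $\sigma$ has the following properties:
\begin{enumerate}
\item $\sigma(a)=|a|$ and $\sigma(z+a)\le\sigma(z)+|a|$ for $a\in A$ and $z\in Y$;
\item $\sigma$ is compactly supported over $A$;
\item if $t:=|z-z'|>0$, then $|\sigma(z)-\sigma(z')|\le145\,t\,(1+\log_2(1/t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
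(1) This follows from the definition and Lemma \ref{Lemma:expansions}(4).

(2) The set $y(T(c))$ is a compact subset of the coset $c$. If $\pi z=c$ and $\nn$ attains the minimum for $z$, then $s:=y(\nn)$ satisfies $\sigma(s)\le144\,P(c,\nn)$. Hence $\sigma(s)+|z-s|\le\sigma(z)$.

(3) Put $c:=\pi z$ and $c':=\pi z'$, so that $|c-c'|\le t\le1$. Let $\nn\in T(c)$ attain the minimum for $z$. Let $k$ be the least index such that
\[
\varepsilon_k\le4t\qquad\text{or}\qquad\delta_k(c,\nn)>\varepsilon_k/4 .
\]
Then $k\le\log_2(1/t)$. For $j<k$ we have $t<\varepsilon_j/4$ and $\delta_j(c,\nn)\le\varepsilon_j/4$, so \eqref{Equation:defect} gives
\[
\delta_j(c',\nn)\le\delta_j(c,\nn)+t\le\varepsilon_j/2 .
\]
Therefore the greedy continuation $\nn'$ of $n_0,\dots,n_{k-1}$ for $c'$ is an expansion of $c'$, and
\[
P(c',\nn')\le P(c,\nn)-\delta_k(c,\nn)+kt .
\]
By Lemma \ref{Lemma:expansions}(2) and the choice of $k$,
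\[
|y(\nn)-y(\nn')|\le36\,\varepsilon_k\le144\,t+144\,\delta_k(c,\nn).
\]
When we add these estimates, the terms containing $\delta_k(c,\nn)$ cancel:
\[
\sigma(z')\le144\,P(c',\nn')+|z'-y(\nn')|\le\sigma(z)+144\,kt+145\,t .
\]
The conclusion follows by symmetry.
\end{proof}

\begin{theorem}\label{Theorem:renorming}
For every $\alpha\in(0,1)$ there is a constant $C_\alpha$ with the following property. Whenever $A$ is a closed subgroup of a Polish normed group $Y$, there is a seminorm $N$ on $Y$ that extends the norm of $A$, is compactly supported over $A$, and satisfies $N(z)\le C_\alpha|z|^\alpha$ for all $z\in Y$.
\end{theorem}

\begin{proof}
Put $\tau(z):=\min\{\sigma(z),\sigma(-z)\}$. This function is even and has the three properties in Lemma \ref{Lemma:sigma}. For (2), the compact set attached to the coset $c$ is the union of $y(T(c))$ and $-y(T(-c))$. By (3), there is a constant $L$, depending only on $\alpha$, such that
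\[
|\tau(z)-\tau(z')|\le L\,|z-z'|^\alpha .
\]

We first show that
\begin{equation}\label{Equation:quasi}
\tau(z+z')\le\tau(z)+\tau(z')+2L\,|\pi z'|^\alpha .
\end{equation}
Write $z'=a+e$ with $a\in A$. Then
\[
\tau(z+z')\le\tau(z)+|a|+L|e|^\alpha,\qquad |a|=\tau(a)\le\tau(z')+L|e|^\alpha .
\]
Taking the infimum over all such decompositions gives \eqref{Equation:quasi}.

Now set
\[
M:=\frac{2L}{2-2^\alpha},\qquad N(z):=\tau(z)+M\,|\pi z|^\alpha .
\]
The function $N$ is even, agrees with the norm on $A$, and satisfies $N(z)\le(L+M)|z|^\alpha$. It is compactly supported over $A$, because it differs from $\tau$ by a constant on each coset.

To prove subadditivity, we may assume that $t:=|\pi z'|\le s:=|\pi z|$. By concavity, $(s+t)^\alpha-s^\alpha\le(2t)^\alpha-t^\alpha$. Hence \eqref{Equation:quasi} gives
\begin{align*}
N(z+z')&\le\tau(z)+\tau(z')+2Lt^\alpha+Ms^\alpha+M(2^\alpha-1)t^\alpha\\
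&=N(z)+N(z').\qedhere
\end{align*}
\end{proof}

\section{Injective objects in categories of Polish groups and modules}\label{Section:injective}

In this section we combine the retraction criterion with the renorming theorem.

\subsection{Injective groups}

The following statement summarizes the results for groups.

\begin{theorem}\label{Theorem:main}
The category $\PAb$ has enough injectives. More precisely, there is an abelian Polish group $\UU$ such that:
\begin{enumerate}
\item every abelian Polish group is isomorphic to a closed subgroup of $\UU$;
\item whenever $X$ is a closed subgroup of an abelian Polish group $Y$, every continuous homomorphism $X\to\UU$ extends to a continuous homomorphism $Y\to\UU$.
\end{enumerate}
These properties determine $\UU$ up to isomorphism, and $\UU\cong\UU^\omega\cong\mathbb{G}_1(0)$. An abelian Polish group is injective if and only if it is isomorphic to a topological direct summand of $\UU$.
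\end{theorem}

We begin with a quantitative form of the extension property.

\begin{theorem}\label{Theorem:Holder}
Let $U$ be an absolutely pure Polish normed group, and let $\alpha\in(0,1)$. Let $X$ be a closed subgroup of a Polish normed group $Y$, and let $f:X\to U$ be a homomorphism with $|f(x)|\le|x|$ for all $x\in X$. Then $f$ extends to a homomorphism $g:Y\to U$ with $|g(y)|\le C_\alpha|y|^\alpha$ for all $y\in Y$.
\end{theorem}

\begin{proof}
Let $Z$ be the quotient of $U\oplus Y$ by the closed subgroup $\{(f(x),-x):x\in X\}$. It is a Polish normed group with the norm
\[
|[u,y]|:=\min\Bigl\{1,\ \inf_{x\in X}\bigl(|u+f(x)|+|y-x|\bigr)\Bigr\}.
\]
The map $u\mapsto[u,0]$ is isometric, since $|u+f(x)|+|x|\ge|u|$. We use it to regard $U$ as a closed subgroup of $Z$. The map $j:y\mapsto[0,y]$ does not increase norms, and $j|_X=f$.

By Theorem \ref{Theorem:renorming} and Proposition \ref{Proposition:retraction}, there is a retraction $r:Z\to U$ with $|r(z)|\le C_\alpha|z|^\alpha$. Take $g:=r\circ j$.
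\end{proof}

\begin{proof}[Proof of Theorem \ref{Theorem:main}]
By Lemma \ref{Lemma:Lipschitz} and Theorem \ref{Theorem:Holder}, every absolutely pure Polish normed group is injective in $\PAb$. By Lemma \ref{Lemma:existence}, $\PAb$ has enough injectives. Shkarin \cite{Shkarin} constructed an abelian Polish group containing a copy of every abelian Polish group. Applying Lemma \ref{Lemma:existence} to it, we obtain a group $\UU$ satisfying (1) and (2).

For uniqueness we use Pe\l czy\'nski's decomposition method \cite{Pelczynski}. Suppose that $I$ and $J$ both satisfy (1) and (2). The group $J^\omega$ is injective and embeds in $I$, so $I\cong J^\omega\oplus K$ for some $K$. Hence
\[
I\cong J^\omega\oplus J^\omega\oplus K\cong J^\omega\oplus I .
\]
Likewise $J\cong I\oplus K'$ for some $K'$, and so
\[
J^\omega\cong I^\omega\oplus(K')^\omega\cong I\oplus J^\omega .
\]
Thus $I\cong J^\omega$. The case $I=J$ gives $J\cong J^\omega$, and therefore $I\cong J$.

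By Lemma \ref{Lemma:Niemiec}, $\mathbb{G}_1(0)$ satisfies (1) and (2), so it is isomorphic to $\UU$. The last assertion follows from (1) and (2).
\end{proof}

\begin{remark}
Theorem \ref{Theorem:main} does not conflict with the nonexistence results of \cite{LupiniLC}. Those concern locally compact groups, and injectivity in a left heart, which requires extension along all injective continuous homomorphisms and not only along embeddings. The weaker notion used here is the one needed to compute in the derived category.
\end{remark}

\subsection{Injective modules}

Let $R$ be a locally compact Polish unital ring, and let $\Gamma$ be a locally compact Polish group, not necessarily abelian. The groups
\[
\UU_R:=\Hom(R,\UU),\qquad\UU_\Gamma:=C(\Gamma,\UU)
\]
of continuous additive maps and of continuous maps, respectively, are Polish in the compact-open topology. The formula $(\lambda\varphi)(\mu):=\varphi(\mu\lambda)$ makes them left modules over $R$ and $\Gamma$. These actions are jointly continuous by local compactness.

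\begin{theorem}\label{Theorem:modules}
The module $\UU_R$ is injective in the category of Polish $R$-modules, and every Polish $R$-module is isomorphic to a closed submodule of it. The same holds for $\UU_\Gamma$ in the category of Polish $\Gamma$-modules. In particular, both categories have enough injectives.
\end{theorem}

\begin{proof}
Let $M$ be a Polish $R$-module. For $\chi\in\Hom(M,\UU)$ define $\hat\chi:M\to\UU_R$ by $\hat\chi(m)(\mu):=\chi(\mu m)$. This map is continuous and $R$-linear. The assignment $\chi\mapsto\hat\chi$ is a natural isomorphism
\[
\Hom(M,\UU)\cong\Hom_R(M,\UU_R),
\]
whose inverse is composition with evaluation at $1$. So $\UU_R$ is injective by Theorem \ref{Theorem:main}(2). If $\chi$ is a topological embedding, then so is $\hat\chi$, because $\chi$ factors through it. The same formulas work for $\Gamma$.
\end{proof}

The Polish $\mathbb{R}$-modules are the separable $F$-spaces, that is, the separable completely metrizable topological vector spaces. Kalton \cite{KaltonUniversal} constructed a universal one. Taking $R=\mathbb{R}$ gives one that is also injective.

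\begin{corollary}
There is a separable $F$-space $W$ that contains an isomorphic copy of every separable $F$-space, and such that every continuous linear map from a closed subspace of a separable $F$-space $Y$ to $W$ extends to a continuous linear map $Y\to W$.
\end{corollary}

\section{Derived functors and duality}\label{Section:derived}

In this section we record some consequences of the existence of injective resolutions. Every Polish module $A$ now has a resolution
\[
0\to A\to J^0\to J^1\to\cdots
\]
spliced from short exact sequences, in which each $J^n$ is $\UU$, $\UU_R$, or $\UU_\Gamma$, according to the category. By the general theory of exact categories \cite[Section 12]{Buhler}, any two injective resolutions are homotopy equivalent and every additive functor has right derived functors. In particular, the group $\Ext^n(C,A)$ of morphisms $C\to A[n]$ in the derived category is the $n$-th cohomology group of $\Hom(C,J^\bullet)$.

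\subsection{$\Ext$ and measurable cohomology}

\begin{theorem}
Let $R$ be a locally compact Polish unital ring, $C$ a locally compact Polish $R$-module, and $A$ any Polish $R$-module. For every $n\ge0$, $\Ext^n_R(C,A)$ is a group with a Polish cover, canonically up to Borel-definable isomorphism. The maps in the long exact sequences in either variable are Borel-definable.
\end{theorem}

\begin{proof}
Since $C$ is locally compact, $\Hom_R(C,J^\bullet)$ is a complex of Polish groups in the compact-open topology. Its cohomology groups are thus groups with a Polish cover. Chain maps and homotopies between resolutions induce continuous chain maps and homotopies. This gives functoriality and independence from the resolution.

A short exact sequence in the first variable gives a short exact sequence of complexes of Polish groups, by injectivity and the open mapping theorem. A short exact sequence in the second variable gives a degreewise split one, by the horseshoe lemma. In both cases the long exact sequence can be formed in the abelian category $\mathrm{LH}(\PAb)$.
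\end{proof}

Moore \cite{Moore} proved that the measurable cohomology groups $H^n(\Gamma,A)$ of a locally compact Polish group have long exact sequences on the category of Polish $\Gamma$-modules, with $H^0(\Gamma,A)=A^\Gamma$. He also proved that every $A$ is a closed submodule of a Polish module whose cohomology vanishes in positive degrees.

\begin{corollary}
The functors $H^n(\Gamma,-)$ are the right derived functors of $A\mapsto A^\Gamma$. For every Polish $\Gamma$-module $A$, they are computed by a complex of the form $\UU\to\UU\to\cdots$ with continuous differentials.
\end{corollary}

\begin{proof}
An injective module is a direct summand of a module with vanishing higher cohomology, so its own higher cohomology vanishes. By dimension shifting, $H^n(\Gamma,A)$ is the cohomology of $(J^\bullet)^\Gamma$. Finally, $(\UU_\Gamma)^\Gamma$ consists of the constant functions.
\end{proof}

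\subsection{The length of resolutions}

The categories of pro-Lie and of non-Archimedean abelian Polish groups have homological dimension $1$ \cite{CCL}. In $\PAb$, on the other hand, injective resolutions cannot in general be truncated.

Say that a Polish group is $\mathrm{LC}^\infty$ if for every $n\ge0$ and zero neighborhood $V$ there is a zero neighborhood $V'$ such that every continuous map $S^n\to V'$ is null-homotopic in $V$. We use the following case of Michael's selection theorem \cite[Theorem 1.2]{Michael}. Let $A$ be a closed $\mathrm{LC}^\infty$ subgroup of an abelian Polish group $J$, and let $g$ be a continuous map from a finite-dimensional compact metrizable space to $J/A$. Then every continuous lift of $g$ to $J$ defined on a closed set extends to a continuous lift on a neighborhood of that set.

\begin{proposition}
Injective abelian Polish groups are contractible. For $A=\ZZ$ and for $A=\mathbb{R}/\ZZ$, the functor $\Ext^n(-,A)$ on $\PAb$ is nonzero for every $n\ge1$.
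\end{proposition}

\begin{proof}
Let $J$ be injective, with a compatible norm. It is the subgroup of constants in the Polish group $L^0([0,1],J)$, normed by $\int|\varphi|$. If $r$ is a continuous retraction onto $J$, then $h_t(x):=r(x\cdot1_{[t,1]})$ is a contraction of $J$. Moreover $h_t(x)\to0$ as $x\to0$, uniformly in $t$. So $J$ is also $\mathrm{LC}^\infty$.

Let $A\subseteq J$ be a closed $\mathrm{LC}^\infty$ subgroup. Then $J/A$ is $\mathrm{LC}^\infty$ as well. Indeed, a sequence of maps $S^n\to J/A$ tending uniformly to $0$ defines a map on the one-point compactification of $\omega\times S^n$. By Michael's theorem, a tail of the sequence has lifts tending uniformly to $0$, and these can be contracted in small neighborhoods of $0$ in $J$.

Also, $J\to J/A$ is a Serre fibration. Indeed, let $(g_t)$ be a homotopy of maps from a disk to $J/A$. By Michael's theorem, each $s\in[0,1]$ has a neighborhood on which $t\mapsto g_t-g_s$ lifts continuously. Adding finitely many such increments to a lift of $g_0$ lifts the homotopy. Hence $\pi_{k+1}(J/A)\cong\pi_k(A)$ for all $k\ge0$.

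Now let $A^0$ be $\ZZ$ or $\mathbb{R}/\ZZ$, and define $A^{n+1}:=\UU/A^n$ using any embedding of $A^n$ in $\UU$. By induction, $A^n$ is $\mathrm{LC}^\infty$ and $\pi_{n+k}(A^n)\cong\pi_k(A^0)$. So no $A^n$ is injective, and $\Ext^{n+1}(-,A^0)\cong\Ext^1(-,A^n)\ne0$.
\end{proof}

\subsection{Duality}

Let $\Lambda$ be the ring of continuous endomorphisms of $\UU$, regarded as an abstract ring. For an abelian Polish group $G$, let
\[
G^*:=\Hom(G,\UU),
\]
regarded as an abstract left $\Lambda$-module. Thus $\UU^*=\Lambda$ and $\ZZ^*=\UU$. We write $\mathbf{mod}\,\Lambda$ for the category of finitely presented left $\Lambda$-modules.

\begin{theorem}\label{Theorem:duality}
The ring $\Lambda$ is left coherent, and $G\mapsto G^*$ is an exact, fully faithful functor $\PAb^{\mathrm{op}}\to\mathbf{mod}\,\Lambda$. Furthermore:
\begin{enumerate}
\item for every abelian Polish group $G$, evaluation is an isomorphism of topological groups $G\cong\Hom_\Lambda(G^*,\UU)$, where the right-hand side is the group of all $\Lambda$-linear maps with the topology of pointwise convergence;
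\item the functor induces an equivalence of triangulated categories
\[
\mathrm{D}^b(\PAb)^{\mathrm{op}}\simeq\mathrm{D}^b(\mathbf{mod}\,\Lambda).
\]
In particular, $\Ext^n(H,G)\cong\Ext^n_\Lambda(G^*,H^*)$ for all $n\ge0$ and all abelian Polish groups $G$ and $H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The functor is exact because $\UU$ is injective. It takes a resolution of $G$ by copies of $\UU$ to a resolution of $G^*$ by copies of $\Lambda$, so $G^*$ is finitely presented. For every $H$ and $m$, the canonical map
\begin{equation}\label{Equation:Yoneda}
\Hom(H,\UU^m)\to\Hom_\Lambda(\Lambda^m,H^*)
\end{equation}
is bijective. In particular, every homomorphism $\Lambda^m\to\Lambda^l$ is $f^*$ for some $f:\UU^l\to\UU^m$. The kernel of $f^*$ is $K_f^*$, where $K_f$ is the quotient of $\UU^m$ by the closure of the image of $f$. This kernel is finitely generated. Hence $\Lambda$ is left coherent and $\mathbf{mod}\,\Lambda$ is abelian.

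Let $B$ and $B'$ be bounded complexes over $\PAb$. Choose a quasi-isomorphism $B\to J$, where $J$ is a left bounded complex of finite powers of $\UU$. Then $J^*\to B^*$ is a quasi-isomorphism from a right bounded complex of finitely generated free modules. By \eqref{Equation:Yoneda}, the complexes $\Hom^\bullet(B',J)$ and $\Hom^\bullet_\Lambda(J^*,(B')^*)$ are isomorphic. They compute the morphisms in the two derived categories. So the induced triangulated functor is fully faithful, and so is the functor on $\PAb^{\mathrm{op}}$.

Every finitely presented module is the cokernel of some $f^*$. It is therefore quasi-isomorphic to the dual of the complex $\UU^l\to\UU^m\to K_f$. The essential image of our functor is thus a full triangulated subcategory containing all finitely presented modules. This proves (2).

By full faithfulness, $G=\Hom(\ZZ,G)\to\Hom_\Lambda(G^*,\UU)$ is bijective. It is continuous because every element of $G^*$ is continuous. Its inverse is continuous because some element of $G^*$ is a topological embedding. This proves (1).
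\end{proof}

\end{document}
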